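\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\KMSi}{\mathrm{KMS}_{\infty}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Zero temperature limits from Cayley graphs]{Zero temperature limits from Cayley graphs beyond nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Christensen and Thomsen, \cite{CT}, associated a model of quantum statistical mechanics to a group $G$, a finite generating set $Y$ and a potential $F$ on $Y$. They solved the model when $F$ is strictly positive and $G$ is nilpotent with abelianization of rank $n \geq 1$. Above a critical inverse temperature the $\beta$-KMS states then form the simplex of probability measures on the sphere $S^{n-1}$, and their main theorem says that the same is true of the $\KMSi$ states, the limits of $\beta$-KMS states as $\beta \to \infty$, \cite{CM}. They point out that there is no general reason why these limits should form a convex set, or why the sphere should not collapse. In this paper we determine exactly which groups of polynomial growth satisfy their theorem, find what replaces it for the others, and show that both convexity and the sphere can be lost.

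Let $G$ be an infinite group of polynomial growth, and let $n$ be the rank of the abelianization of a nilpotent normal subgroup of finite index. We prove that for every $Y$ and every real potential admitting KMS states at low temperatures, the simplices of $\beta$-KMS states converge as $\beta \to \infty$. The $\KMSi$ states therefore form a compact convex set. They are the mixtures of a compact family of finite state Markov chains, of dimension at most $n-1$. The main result is a dichotomy. If $n=1$, or if the abelianization of $G$ itself has rank $n$, the limit is always the simplex of probability measures on $S^{n-1}$. For \emph{every other} infinite group of polynomial growth there is a generating set for which the $\KMSi$ states of the gauge action do not even form a Choquet simplex. As in \cite{CT}, the results are proved for a class of states which makes sense for all finitely generated groups. We call them $H$-abelian, where $H$ is a normal subgroup of finite index; the abelian states of \cite{CT} correspond to $H=G$.

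We also show that these states cannot account for a group of exponential growth: for such a group there are other KMS states at every inverse temperature above the critical one. Among linear groups and elementary amenable groups this singles out the virtually nilpotent ones, and it gives a partial answer to a question of Vershik and Malyutin, who asked in Section 3 of \cite{VM} for which groups all minimal positive eigenfunctions of the Laplacian are multiplicative. We do not know if a group of intermediate growth can have this property. A related result, that groups of exponential growth carry non-constant positive harmonic functions, is due to Amir and Kozma, \cite{AK}; see also \cite{Po}.

The last section contains two examples, both for the gauge action. In the first, $G$ is virtually $\mathbb Z^n$ and the $(n-1)$-sphere collapses at zero temperature to the disjoint union of a finite tree and a point. In the second, $G$ is virtually the product of $\mathbb Z^2$ and a free group, and the set of $\KMSi$ states is not convex. Thus the convexity theorem does not extend to all finitely generated groups.

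At finite temperature the picture for virtually nilpotent groups is known in the language of positive harmonic functions. It goes back to Margulis, \cite{Ma}, and can be found in Section 25 of \cite{Wo} and in the work of Dussaule and Gekhtman, \cite{DG}, and Richter, \cite{Ri}. We claim no novelty for Section \ref{finite}, which derives it in the form we need. The idea of using tame geometry to obtain convergence at zero temperature is due to Br\'emont, \cite{Br}, who treated the Gibbs measures of a locally constant potential. The degenerate part of the absolute in \cite{VM} and the $0$-Martin boundary of Dor-On, Gekhtman and Prudnikov, \cite{DGP}, are related objects, but they are defined directly at zero temperature, whereas our concern is which states are selected by cooling. For general flows on AF algebras the set of $\KMSi$ states is known to be very flexible, \cite{Th}.

\section{Generalized gauge actions and harmonic vectors}

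We recall the setting of \cite{CT}. Let $G$ be a group with neutral element $e_0$, let $Y \subseteq G$ be a finite set with at least two elements which generates $G$ as a semigroup, and let $F : Y \to \mathbb R$ be any function. For a word $t = (t_1,\dots,t_k)$ in $Y$, possibly empty, put $|t| = k$, $\overline t = t_1\cdots t_k \in G$ and $F(t) = \sum_i F(t_i)$. Let $V_s$, $s \in Y$, be the generating isometries of the Cuntz algebra and $V_t = V_{t_1}\cdots V_{t_k}$. The corner at $e_0$ of the $C^*$-algebra of the Cayley graph is
$$
O_Y(G) = \overline{\operatorname{span}}\left\{V_tV_{t'}^* : \ \overline t = \overline{t'}\right\},
$$
and the flow is $\alpha^F_\theta(V_tV_{t'}^*) = e^{i\theta(F(t)-F(t'))}V_tV_{t'}^*$. The \emph{gauge action} is the case $F=1$.

A vector $\psi : G \to [0,\infty)$ is \emph{$\beta$-harmonic} when
\begin{equation}\label{harm}
\sum_{s \in Y} e^{-\beta F(s)}\psi_{gs} = \psi_g \qquad \forall g \in G,
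\end{equation}
and \emph{normalized} when $\psi_{e_0}=1$. For a measure $m$ on $Y^{\mathbb N}$ we write $m(t)$ for the measure of the set of sequences beginning with the word $t$. By Section 3 of \cite{CT} the formulas
\begin{equation}\label{dict}
\omega(V_tV_{t'}^*) = \delta_{t,t'}\, m(t), \qquad m(t) = e^{-\beta F(t)}\psi_{\overline t}
\end{equation}
give affine homeomorphisms between the $\beta$-KMS states $\omega$, a set of probability measures $m = m_\psi$ on $Y^{\mathbb N}$, and the normalized $\beta$-harmonic vectors $\psi$. A \emph{$\KMSi$ state} is a weak* limit of $\beta_k$-KMS states with $\beta_k \to \infty$. The first formula in \eqref{dict} passes to such limits, so we identify both KMS states and $\KMSi$ states with measures on $Y^{\mathbb N}$.

A non-negative vector which satisfies \eqref{harm}, or just the inequality $\leq$, obeys the Harnack inequality
\begin{equation}\label{harnack}
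\psi_{g\overline t} \leq e^{\beta F(t)}\psi_g .
\end{equation}
Hence the normalized vectors of this kind are strictly positive and form a compact subset of $\mathbb R^G$.

A KMS state is \emph{abelian} when its harmonic vector factors through $G/[G,G]$, and the abelian $\KMSi$ states are the limits of abelian KMS states. We shall use the main result of \cite{CT}, which is Corollary 5.4 there.

\begin{thm}\label{CTthm} (Christensen and Thomsen) If $F>0$ and $G/[G,G]$ has rank $n\geq 1$, the abelian $\KMSi$ states form a compact convex set affinely homeomorphic to the simplex of Borel probability measures on $S^{n-1}$.
\end{thm}

\section{The $H$-abelian KMS states}\label{finite}

\begin{assumption} Throughout, $H$ is a normal subgroup of finite index in $G$ such that $V = \Hom(H,\mathbb R)$ has dimension $n \geq 1$.
\end{assumption}

For a normal subgroup $K$ of $G$ we say that $\psi$ is \emph{$K$-invariant} when it factors through $G/K$. A harmonic vector, and the corresponding KMS state, is \emph{$H$-abelian} when the vector is $[H,H]$-invariant. The next two results are Margulis' argument, \cite{Ma}.

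\begin{lemma}\label{FC} Let $K$ be a normal subgroup of $G$, and let $Z$ be a subgroup of $G$ whose elements have finite conjugacy classes in $G/K$. If $\psi$ is extremal among the $K$-invariant normalized $\beta$-harmonic vectors, there is a $u \in \Hom(Z,\mathbb R)$ such that $\psi_{zg} = e^{u(z)}\psi_g$ for all $z \in Z$, $g \in G$.
\end{lemma}
\begin{proof} The vector $g \mapsto \psi_{zg} = \psi_{g(g^{-1}zg)}$ is $\beta$-harmonic and $K$-invariant. Since $g^{-1}zg$ takes finitely many values modulo $K$, it is dominated by a multiple of $\psi$, by \eqref{harnack}. By extremality it is a multiple of $\psi$, and the factor depends multiplicatively on $z$.
\end{proof}

\begin{prop}\label{nilp} When $H$ is nilpotent, all KMS states are $H$-abelian.
\end{prop}
\begin{proof} By the Krein--Milman theorem it suffices to consider an extremal $\psi$. Let $H = H_1 \supseteq H_2 \supseteq \cdots$ be the lower central series, and suppose that $\psi$ is $H_{j+1}$-invariant for some $j \geq 2$, as it is for large $j$. Lemma \ref{FC} applies with $K = H_{j+1}$ and $Z = H_j$, and gives a $u \in \Hom(H_j,\mathbb R)$. For $x \in H$ and $y \in H_{j-1}$ we have $[x^k,y^k] = [x,y]^{k^2}$ modulo $H_{j+1}$. Hence $k^2u([x,y]) = \log \psi_{[x^k,y^k]} = O(k)$ by \eqref{harnack}. So $u=0$ and $\psi$ is $H_j$-invariant. By induction $\psi$ is $H_2$-invariant.
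\end{proof}

\subsection{Markov chains on $G/H$}
Put $X = G/H$ and $o = H \in X$. We regard $X$ as a strongly connected graph with an edge $(x,s)$ from $x$ to $xs$ for each $s \in Y$. Choose representatives $\sigma(x) \in x$ with $\sigma(o) = e_0$, and put
$$
c(x,g) = \sigma(x)g\sigma(xg)^{-1} \in H, \qquad x \in X, \ g \in G.
$$
For $\beta \in \mathbb R$ and $u \in V$ define an irreducible non-negative matrix over $X$ by
$$
A(\beta,u)_{x,y} = \sum_{s \in Y : \ xs = y} e^{-\beta F(s) + u(c(x,s))}.
$$
Let $\rho = \rho(\beta,u)$ be its spectral radius and $r$ its positive right eigenvector with $r_o=1$. Both depend continuously on $(\beta,u)$. The vector $\psi^{\beta,u}_{h\sigma(x)} = e^{u(h)}r_x$, where $h \in H$, satisfies
\begin{equation}\label{eigen}
\sum_{s \in Y} e^{-\beta F(s)}\psi^{\beta,u}_{gs} = \rho(\beta,u)\,\psi^{\beta,u}_g .
\end{equation}
Let $\Pi$ be the compact set of maps $p : X \times Y \to [0,1]$ with $\sum_s p(x,s) = 1$ for all $x$. For a path $\gamma$ in $X$ let $p(\gamma)$ be the product of $p$ over its edges. Let $m_p$ be the measure on $Y^{\mathbb N}$ with $m_p(t) = p(\gamma)$, where $\gamma$ is the path from $o$ which spells $t$. Then $p \mapsto m_p$ is continuous. Define $p^{\beta,u} \in \Pi$ by
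$$
p^{\beta,u}(x,s) = e^{-\beta F(s) + u(c(x,s))}\frac{r_{xs}}{\rho\, r_x} .
$$
Its values lie in $]0,1[$ because $\#Y \geq 2$. For a closed path $\gamma$,
\begin{equation}\label{cycle}
p^{\beta,u}(\gamma) = \rho^{-|\gamma|}e^{-\beta F(\gamma) + u(\gamma)},
\end{equation}
where $F(\gamma)$ and $u(\gamma)$ are the sums of $F(s)$ and $u(c(x,s))$ over the edges of $\gamma$. A word $t$ with $\overline t \in H$ defines a closed path at $o$, and then $u(\gamma) = u(\overline t)$.

\begin{lemma}\label{convex} The function $u \mapsto \log\rho(\beta,u)$ is strictly convex and tends to infinity with $u$, locally uniformly in $\beta$.
\end{lemma}
\begin{proof} By \eqref{cycle}, $\rho^{|t|} \geq e^{-\beta F(t) + u(\overline t)}$ when $\overline t \in H$. Applied to words representing a finite symmetric generating set of $H$, this gives the second assertion.

Let $u \neq u'$, with corresponding data $\rho,r,p$ and $\rho',r',p'$. Then $p \neq p'$. Otherwise \eqref{cycle} for a non-empty word with $\overline t = e_0$ would give $\rho = \rho'$, and \eqref{cycle} for the other words with $\overline t \in H$ would give $u = u'$. Hence $\sum_s \sqrt{p(x,s)p'(x,s)} \leq 1$ for all $x$, with strict inequality for some $x$. This says that
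$$
A\left(\beta,\tfrac12(u+u')\right)\sqrt{rr'} \leq \sqrt{\rho\rho'}\sqrt{rr'},
$$
without equality. By the Perron--Frobenius theorem, $\rho(\beta,\frac12(u+u')) < \sqrt{\rho\rho'}$.
\end{proof}

Set $Q(\beta) = \{u \in V : \ \rho(\beta,u) = 1\}$. By Lemma \ref{convex} this set is empty, a point, or homeomorphic to $S^{n-1}$, according as $\min_u\rho(\beta,u)$ is $>1$, $=1$ or $<1$. For $u \in Q(\beta)$ the vector $\psi^{\beta,u}$ is $\beta$-harmonic and $H$-abelian, and its measure is $m_p$ with $p = p^{\beta,u}$.

\begin{prop}\label{bary} The map $\nu \mapsto \int\psi^{\beta,u}\,\mathrm d\nu(u)$ is an affine homeomorphism from the Borel probability measures on $Q(\beta)$ onto the $H$-abelian normalized $\beta$-harmonic vectors.
\end{prop}
\begin{proof} Let $\psi$ be extremal in the latter set. Lemma \ref{FC}, with $K = [H,H]$ and $Z=H$, gives a $u \in V$ with $\psi_{hg} = e^{u(h)}\psi_g$. Then \eqref{harm} says that $(\psi_{\sigma(x)})_{x \in X}$ is a positive fixed vector of $A(\beta,u)$, so $u \in Q(\beta)$ and $\psi = \psi^{\beta,u}$. The map is continuous and affine, and hence onto by the Krein--Milman theorem. It is injective because the functions $u \mapsto \psi^{\beta,u}_h = e^{u(h)}$, $h \in H$, span a dense subalgebra of $C(Q(\beta))$.
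\end{proof}

\begin{thm}\label{KMS} The set $I$ of those $\beta$ for which there is an $H$-abelian $\beta$-KMS state is either empty or a half-line $\{\lambda\beta_0 : \lambda \geq 1\}$ with $\beta_0 \neq 0$. In the second case the state is unique for $\beta=\beta_0$, and for all other $\beta \in I$ the $H$-abelian $\beta$-KMS states form the simplex of Borel probability measures on $S^{n-1}$. When $F>0$ we have $I = [\beta_0,\infty)$ with $\beta_0>0$.
\end{thm}
\begin{proof} The set $I = \{\beta : \min_u\rho(\beta,u) \leq 1\}$ is closed by Lemma \ref{convex}. Fix a non-empty word $t$ with $\overline t = e_0$. Let $\beta \in I$, $u \in Q(\beta)$ and $p = p^{\beta,u}$. By \eqref{cycle}, $\beta F(t)>0$, so the elements of $I$ are non-zero and have the same sign. For $\lambda>1$ we have $\sum_s p(x,s)^\lambda<1$ for all $x$, that is, $A(\lambda\beta,\lambda u)r^\lambda<r^\lambda$. Thus
\begin{equation}\label{dilate}
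\rho(\lambda\beta,\lambda u)<1 \qquad \text{when } u \in Q(\beta) \text{ and } \lambda>1.
\end{equation}
Let $\beta_0$ be the element of $I$ closest to $0$. Then $\min_u\rho(\beta_0,u)=1$ by continuity, and the description follows from \eqref{dilate} and Proposition \ref{bary}. When $F>0$ we have $\rho(\beta,0) \to 0$ as $\beta \to \infty$, which gives the last assertion.
\end{proof}

\section{The $H$-abelian $\KMSi$ states}

An \emph{$H$-abelian $\KMSi$ state} is a limit of $H$-abelian $\beta_k$-KMS states with $\beta_k \to \infty$. Such states exist exactly when $I = [\beta_0,\infty)$, and we assume this now. For $\beta \geq \beta_0$ put
$$
N_\beta = \left\{p^{\beta,u} : \ u \in Q(\beta)\right\} \subseteq \Pi,
$$
and let $N_\infty$ be the compact set of limits of sequences $p_k \in N_{\beta_k}$ with $\beta_k \to \infty$.

A subset of $\mathbb R^d$ is \emph{definable} when it is described by a first order formula built from real constants, $+$, $\cdot$, $<$ and $\exp$. By Wilkie's theorem, \cite{Wi}, every definable subset of $\mathbb R$ is a finite union of points and intervals. Consequently definable sets have a dimension, which is not increased by definable maps and satisfies $\dim(\overline M \setminus M) < \dim M$ for $M \neq \emptyset$; see Chapter 4 of \cite{vdD}.

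\begin{lemma}\label{haus} $N_\beta \to N_\infty$ in the Hausdorff metric as $\beta \to \infty$. The set $N_\infty$ is definable of dimension at most $n-1$, and it is semi-algebraic when $F$ takes rational values.
\end{lemma}
\begin{proof} An element $p \in \Pi$ lies in $N_\beta$ if and only if there are $u \in V$ and $r \in\, ]0,\infty[^X$ such that
\begin{equation}\label{defin}
p(x,s)r_x = e^{-\beta F(s) + u(c(x,s))}r_{xs} \qquad \forall x,s.
\end{equation}
So $\{(\beta,p) : p \in N_\beta\}$ and $N_\infty$ are definable. For $p \in N_\infty$ and $\delta>0$ the set $\{\beta : \operatorname{dist}(p,N_\beta)<\delta\}$ is definable and unbounded above, and it therefore contains all large $\beta$. Applying this to a finite $\delta$-dense subset of $N_\infty$, we see that $N_\infty$ lies within distance $2\delta$ of $N_\beta$ for large $\beta$. That $N_\beta$ lies within distance $\delta$ of $N_\infty$ for large $\beta$ follows from the compactness of $\Pi$.

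The set $\{(\beta,u) : \rho(\beta,u)=1\}$ has empty interior in $\mathbb R \times V$, so its image $M = \bigcup_\beta N_\beta$ has dimension at most $n$. The elements of $M$ are strictly positive. The elements of $N_\infty$ are not, by \eqref{cycle} applied to a non-empty word with $\overline t = e_0$. Hence $N_\infty \subseteq \overline M \setminus M$ has dimension at most $n-1$.

Finally, let $dF$ be integer valued for some $d \in \mathbb N$, and let $h_1,\dots,h_n$ represent a basis of $H/[H,H]$ modulo torsion. Then \eqref{defin} is algebraic in the variables $e^{-\beta/d}$ and $e^{u(h_i)}$, and $N_\infty$ is semi-algebraic by the Tarski--Seidenberg theorem.
\end{proof}

\begin{thm}\label{limit} The $H$-abelian $\KMSi$ states are the measures
\begin{equation}\label{mix}
m = \int_{N_\infty} m_p \ \mathrm d\nu(p),
\end{equation}
where $\nu$ is a Borel probability measure on $N_\infty$. In particular they form a compact convex set. Each of them is the limit, as $\beta \to \infty$ through all real values, of a family of $H$-abelian $\beta$-KMS states.
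\end{thm}
\begin{proof} Given Lemma \ref{haus} we can argue as in Section 5 of \cite{CT}. By Proposition \ref{bary} the $H$-abelian $\beta$-KMS states are the measures $\int m_p\,\mathrm d\nu$ with $\nu$ concentrated on $N_\beta$. If $\nu_k$ is concentrated on $N_{\beta_k}$ and $\beta_k \to \infty$, every weak* limit point of $\{\nu_k\}$ is concentrated on $N_\infty$. So all $H$-abelian $\KMSi$ states have the form \eqref{mix}. Conversely, Lemma \ref{haus} provides Borel maps $f_\beta : N_\infty \to N_\beta$ which converge uniformly to the identity. The $\beta$-KMS states $\int m_{f_\beta(p)}\,\mathrm d\nu(p)$ then converge to \eqref{mix}.
\end{proof}

When $H=G$ the measure $\nu$ in \eqref{mix} is unique. In general it is not, and this leads to the following dichotomy.

\begin{thm}\label{main} Let $G$ be a finitely generated group and $H$ a normal subgroup of finite index whose abelianization has rank $n \geq 1$. The following are equivalent.
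\begin{enumerate}
\item For all $Y$ and $F$ for which there are $H$-abelian $\KMSi$ states, these form a set affinely homeomorphic to the simplex of Borel probability measures on $S^{n-1}$.
\item For all $Y$ the $H$-abelian $\KMSi$ states of the gauge action form a Choquet simplex.
\item Either $n=1$ or $G/[G,G]$ has rank $n$.
\end{enumerate}
\end{thm}

The proof is given in the next section. By Gromov's theorem, \cite{Gr}, an infinite group of polynomial growth has a nilpotent normal subgroup $H$ of finite index, and the abelianization of $H$ is infinite. Proposition \ref{nilp} therefore gives

\begin{cor}\label{poly} Let $G$ be an infinite group of polynomial growth, and let $n$ be the rank of the abelianization of a nilpotent normal subgroup of finite index.
\begin{enumerate}
\item[$\bullet$] For all $Y$ and $F$ the set of $\KMSi$ states is compact and convex. When it is non-empty, as it is for $F>0$, it is given by \eqref{mix}.
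\item[$\bullet$] If $n=1$ or $G/[G,G]$ has rank $n$, this set, when non-empty, is affinely homeomorphic to the simplex of Borel probability measures on $S^{n-1}$.
\item[$\bullet$] In all other cases there is a $Y$ for which the $\KMSi$ states of the gauge action do not form a Choquet simplex.
\end{enumerate}
\end{cor}

\section{Proof of Theorem \ref{main}}

The implication (1) $\Rightarrow$ (2) is clear. For the others we first enlarge $H$. Let $H' \supseteq H$ be the kernel of the conjugation action of $G$ on $V$.

\begin{lemma}\label{enlarge} Restriction is an isomorphism $\Hom(H',\mathbb R) \to V$, and $H' = G$ if and only if $G/[G,G]$ has rank $n$. A KMS state is $H$-abelian if and only if it is $H'$-abelian.
\end{lemma}
\begin{proof} For a group $K$ between $H$ and $G$, the transfer shows that restriction identifies $\Hom(K,\mathbb R)$ with the $K$-fixed vectors in $V$. This gives the first two assertions. Let $u \in Q(\beta)$ and $k \in H'$. The $\beta$-harmonic vector $\phi_g = \psi^{\beta,u}_{kg}$ satisfies $\phi_{hg} = e^{u(khk^{-1})}\phi_g = e^{u(h)}\phi_g$ for $h \in H$. By uniqueness of the Perron--Frobenius eigenvector it is a multiple of $\psi^{\beta,u}$. The factor is multiplicative in $k$, so $\psi^{\beta,u}$ is $H'$-abelian. By Proposition \ref{bary} so are all $H$-abelian KMS states. The converse is trivial.
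\end{proof}

We assume from now on that $H=H'$, so that $X = G/H$ acts faithfully on $V$.

\subsection{When the sphere survives} We prove (3) $\Rightarrow$ (1). Let $u_0$ be the element of $Q(\beta_0)$.

If $G/[G,G]$ has rank $n$, then $H=G$. The potential $F' = F - u_0/\beta_0$ is strictly positive, since $e^{-\beta_0F'(s)} = p^{\beta_0,u_0}(o,s)<1$. It differs from $F$ by a homomorphism, so it defines the same flow on $O_Y(G)$ and the same abelian KMS states. Now (1) follows from Theorem \ref{CTthm}.

If $n=1$, then $Q(\beta)$ consists of two points $u^\pm(\beta)$ for $\beta>\beta_0$. Choose $\beta_k \to \infty$ such that $p^{\beta_k,u^\pm(\beta_k)} \to p^\pm$. Then $N_\infty = \{p^+,p^-\}$ by Lemma \ref{haus}, and by Theorem \ref{limit} it suffices to show that $m_{p^+} \neq m_{p^-}$. Suppose they are equal. Follow edges of positive $p^+$-probability from $o$ until a vertex repeats. This gives a path $\gamma_0$ followed by a closed path $\gamma$, and
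$$
p^+(\gamma) = \frac{p^+(\gamma_0\gamma)}{p^+(\gamma_0)} = \frac{p^-(\gamma_0\gamma)}{p^-(\gamma_0)} = p^-(\gamma)>0 .
$$
By \eqref{cycle} the numbers $-\beta_kF(\gamma)+u(\gamma)$ are bounded below, uniformly in $k$, for $u = u^\pm(\beta_k)$, and hence for all $u$ between these two points. By \eqref{dilate} the point $(\beta_k/\beta_0)u_0$ lies between them. But there the value is $(\beta_k/\beta_0)\log p^{\beta_0,u_0}(\gamma)$, which tends to $-\infty$. This is a contradiction.

\subsection{Constructing a face which is not a simplex} We prove (2) $\Rightarrow$ (3). Assume that $n \geq 2$ and $H \neq G$, and let $F=1$. We shall arrange that at low temperature some extremal KMS states make one choice among three generators and then repeat a single generator.

For $h \in H$ let $[h] \in V^*$ be evaluation at $h$. These vectors form a lattice in $V^*$, on which $X$ acts faithfully by $g[h] = [ghg^{-1}]$. Choose $a \in H$ such that $v = [a]$ has trivial stabilizer in $X$; this only excludes finitely many proper subspaces. Choose $b \in G \setminus H$, put $x_* = Hb$ and $w = bv$, and let $\sigma(x_*) = b$. Take an $X$-invariant inner product on $V^*$ which is rational on the lattice. As $n \geq 2$ there is a $z \in H$ with $[z] \neq 0$ and $[z] \perp w$. Rescale the inner product so that $\|v\|=1$. There is a $\theta<1$ such that $\langle w,xv\rangle \leq \theta$ for all $x \neq x_*$.

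Call $\langle w,[c(x,g)]\rangle$ the \emph{gain} of $g \in G$ at $x \in X$. Let $Y_0$ be a finite set generating $G$ as a semigroup, and let $C_0 \geq 0$ be an upper bound for the gains of its elements. Take an integer $M>C_0$ and put
$$
b_j = z^jba^M, \qquad j = 0,1,2 .
$$
These elements lead from $o$ to $x_*$, and
\begin{equation}\label{bj}
[c(o,b_j)] = Mw + j[z].
\end{equation}
Let $C$ be an upper bound for all gains of the elements of $Y_0 \cup \{b_0,b_1,b_2\}$. Take an integer $L>C$, put $d = a^L$, and set
$$
Y = Y_0 \cup \{b_0,b_1,b_2,d\}.
$$
The edges labelled $d$ are loops. The gain of $d$ is $L$ at $x_*$ and at most $\theta L$ elsewhere.

\begin{lemma}\label{mutau} For every $\tau \in \mathbb R$ the measure
$$
\mu_\tau = \frac{\delta_{b_0d^\infty} + e^{\tau}\delta_{b_1d^\infty} + e^{2\tau}\delta_{b_2d^\infty}}{1+e^\tau+e^{2\tau}}
$$
is an $H$-abelian $\KMSi$ state.
\end{lemma}
\begin{proof} For $\kappa>0$ define $u \in V$ by
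$$
u(h) = \kappa\langle w,[h]\rangle + \tau\|[z]\|^{-2}\langle[z],[h]\rangle,
$$
and put $\beta = \log\rho(0,u)$. Since $F=1$ we have $u \in Q(\beta)$. The loop $d$ at $x_*$ shows that $\beta \geq \kappa L$. Put $p = p^{\beta,u}$ and let $\kappa \to \infty$. For $x \neq x_*$ the equation $A(\beta,u)r=r$ gives
$$
r_x \leq O\big(e^{-\kappa(1-\theta)L}\big)\,r_x + O\big(e^{-\kappa(L-C)}\big)\max_y r_y .
$$
Hence $\max_y r_y = r_{x_*}$ for large $\kappa$. It follows that $p(x_*,s) = O(e^{-\kappa(L-C)})$ for $s \neq d$, so that $p(x_*,d) \to 1$. At $o$ we have $p(o,d) = O(e^{-\kappa(1-\theta)L}) \to 0$. The other probabilities $p(o,s)$ are proportional to $e^{u(c(o,s))}r_{os}/r_{x_*}$. This number is $e^{\kappa M+j\tau}$ for $s=b_j$, and $O(e^{\kappa C_0})$ for $s \in Y_0$. Therefore $m_p \to \mu_\tau$.
\end{proof}

Let $\mathcal F$ be the set of $H$-abelian $\KMSi$ states concentrated on the three points $b_jd^\infty$. It is a closed face of dimension at most $2$. By \eqref{bj},
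$$
p(o,b_0)\,p(o,b_2) = p(o,b_1)^2
$$
for all $p \in N_\beta$, and hence for all $p \in N_\infty$. Let $m \in \mathcal F$ be represented as in \eqref{mix}. Then $m_p \in \mathcal F$ for $\nu$-almost all $p$, and
$$
m(b_2) - 2e^\tau m(b_1) + e^{2\tau}m(b_0) = \int\left(\sqrt{p(o,b_2)} - e^\tau\sqrt{p(o,b_0)}\right)^2\mathrm d\nu(p) \geq 0 .
$$
Equality holds if and only if $m = \mu_\tau$. So every $\mu_\tau$ is an extreme point of $\mathcal F$. A closed face of a Choquet simplex is a simplex, and a simplex of dimension at most $2$ has at most three extreme points. Thus (2) fails, and the proof of Theorem \ref{main} is complete. \qed

\smallskip

Small generating sets can have the same effect. Let $G = \mathbb D_\infty \times \langle z\rangle$, where $z$ has infinite order and $\mathbb D_\infty = \langle a,b \mid b^2 = 1,\ bab = a^{-1}\rangle$, and let $Y = \{a,bz^{-1},b,bz\}$. With $H = \langle a,z\rangle$, $u(a) = -\kappa$ and $u(z) = \tau$ we find
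$$
A(0,u) = \begin{pmatrix} e^{-\kappa} & 1+2\cosh\tau \\ 1+2\cosh\tau & e^{\kappa}\end{pmatrix}.
$$
Letting $\kappa \to \infty$ gives Lemma \ref{mutau} with $d=a$ and $b_j = bz^{j-1}$. By the argument above the $\KMSi$ states of the gauge action do not form a simplex.

\section{Groups with only $H$-abelian KMS states}

The following is a partial converse to Proposition \ref{nilp}. Again $H$ is any normal subgroup of finite index with $n \geq 1$, and $F$ is arbitrary.

\begin{thm}\label{converse} Assume that for some $\beta$ there is more than one $\beta$-KMS state, and that they are all $H$-abelian. Then $G$ has subexponential growth. Furthermore, any elements $g_1,\dots,g_n \in H$ whose images form a basis of $V^*$ generate a subgroup of finite index in $G$.
\end{thm}
\begin{proof} Since $Q(\beta)$ has more than one point there is a $u_0 \in V$ with $\rho = \rho(\beta,u_0)<1$. Put $\phi = \psi^{\beta,u_0}$ and
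$$
\mathcal G(x,y) = \sum_{t : \ x\overline t = y} e^{-\beta F(t)}, \qquad f_y(x) = \mathcal G(x,y)\frac{\phi_y}{\phi_x}, \qquad x,y \in G.
$$
By \eqref{eigen}, $\sum_y f_y(x) = (1-\rho)^{-1}$. Let $|y|$ be the length of a shortest word representing $y$, and put $q = \rho\min p^{\beta,u_0}>0$. Then
\begin{equation}\label{bounds}
f_y(x) \leq (1-\rho)^{-1} \qquad \text{and} \qquad f_y(e_0) \geq q^{|y|}.
\end{equation}
The Martin kernel $K_y(g) = \mathcal G(g,y)/\mathcal G(e_0,y)$ satisfies \eqref{harm} at every $g \neq y$, and it satisfies \eqref{harnack}. Hence every limit point of $K_y$ as $y \to \infty$ is a normalized $\beta$-harmonic vector.

As $u_0$ is not in the compact set $Q(\beta)$,
$$
\delta = \min_{u \in Q(\beta)}\max_i|(u-u_0)(g_i)| > 0 .
$$
For $L \in \mathbb N$ put $D = \{g_1^{\pm L},\dots,g_n^{\pm L}\}$. By assumption and Proposition \ref{bary}, every normalized $\beta$-harmonic vector $\psi$ satisfies
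$$
\sum_{d \in D} e^{-u_0(d)}\psi_d = \int_{Q(\beta)}\sum_{d \in D} e^{(u-u_0)(d)}\ \mathrm d\nu(u) \geq e^{\delta L}.
$$
Let $L$ be so large that $e^{\delta L/2}>2n$. By compactness there is a finite set $W \subseteq G$, depending on $L$, such that for each $y \notin W$ some $d \in D$ has $e^{-u_0(d)}K_y(d) \geq e^{\delta L/2}$. For $x,d \in H$ we have
$$
f_y(xd) = e^{-u_0(d)}K_{x^{-1}y}(d)\,f_y(x).
$$
So as long as $x^{-1}y \notin W$ we can multiply $x$ on the right by an element of $D$ and increase $f_y$ by a factor of at least $e^{\delta L/2}$. Start at $x = e_0$. By \eqref{bounds} the process stops after at most $C(|y|+1)/L$ steps, where $C$ depends on neither $y$ nor $L$. Thus
$$
y \in D^kW \qquad \text{for some } 0 \leq k \leq C(|y|+1)/L .
$$
In particular $G = \langle g_1,\dots,g_n\rangle W$, which is the second assertion. Moreover
$$
\limsup_{R \to \infty}\frac1R\log\#\{y : |y| \leq R\} \leq \frac{C\log 2n}{L},
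$$
and $L$ can be taken arbitrarily large.
\end{proof}

A finitely generated group of subexponential growth is virtually nilpotent if it is linear over a field, \cite{Ti}, \cite{Mi}, \cite{Wf}, or elementary amenable, \cite{Ch}. Hence

\begin{cor} Under the assumption of Theorem \ref{converse}, $G$ is virtually nilpotent if it is linear or elementary amenable, and it is virtually cyclic if $n=1$.
\end{cor}

\section{Two examples}

In both examples $F=1$.

\subsection{Collapse of the sphere}
Let $n \geq 2$, let $v_1,\dots,v_n$ be the standard basis of $\mathbb Z^n$, and let $R$ be the automorphism $v_1 \mapsto v_2 \mapsto \cdots \mapsto v_n \mapsto -v_1$, of order $2n$. Put
$$
G = \mathbb Z^n \rtimes \langle R\rangle, \qquad a = v_1, \qquad Y = \{a,R,R^2,\dots,R^{2n-1}\}.
$$
By Proposition \ref{nilp} and Theorem \ref{KMS}, with $H = \mathbb Z^n$, the extremal $\beta$-KMS states form an $(n-1)$-sphere for all large $\beta$.

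\begin{prop} The $\KMSi$ states of the gauge action on $O_Y(G)$ form the simplex of Borel probability measures on the disjoint union of a point and a star with $2n-2$ arms.
\end{prop}
\begin{proof} Identify $X$ with $\mathbb Z/2n$. Put $\epsilon = e^{-\beta}$ and $q_j = \epsilon e^{u(R^ja)}$, so that $q_jq_{j+n} = \epsilon^2$. When $r$ is rescaled to have sum $1$, the equation $A(\beta,u)r=r$ reads
\begin{equation}\label{star}
(1-q_j+\epsilon)r_j = \epsilon \qquad \forall j.
\end{equation}
The chain loops at $j$ with probability $q_j$ and moves to $k \neq j$ with probability $(1-q_j+\epsilon)r_k$. For $k \neq 0$ and $0 \leq q<1$ put
$$
\mu_{k,q} = \sum_{l \geq 0}(1-q)q^l\,\delta_{a^lR^ka^\infty},
$$
where $R^k$ is a single letter, and put $\mu_{k,1} = \delta_{a^\infty}$. The set
$$
T = \{\mu_{k,q} : \ k \neq 0,n, \ 0 \leq q \leq 1\} \cup \{\mu_{n,0}\}
$$
is a star with $2n-2$ arms together with an isolated point.

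A point $p \in N_\infty$ comes from a limit $(q,r)$ of the above data, and then $(1-q_j)r_j = 0$ and $q_0q_n=0$. If $q_0=1$, then $m_p = \delta_{a^\infty}$. Otherwise $r_0=0$ and $m_p = \sum_{k \neq 0} r_k\mu_{k,q_0}$, where $r_n>0$ forces $q_0=0$. So $m_p$ lies in the convex hull of $T$.

Conversely, let $k \neq 0,n$ and $0<q<1$. Define $u$ by $u(a) = \beta+\log q$, $u(R^ka) = \xi$, and $u=0$ on the basis vectors other than $a$ and $\pm R^ka$. The sum $\sum_j\epsilon/(1-q_j+\epsilon)$ is $O(\epsilon)$ for $\xi=0$ and exceeds $1$ for $\xi=\beta$. For large $\beta$ it therefore equals $1$ for some $\xi \in\, ]0,\beta[$, and then $u \in Q(\beta)$ by \eqref{star}. Since $r_j = O(\epsilon)$ for $j \neq k$, the corresponding states converge to $\mu_{k,q}$. The choice $u(a) = -\xi$, with $u=0$ on the other basis vectors, gives $\mu_{n,0}$ in the same way.

By Theorem \ref{limit} the $\KMSi$ states are thus the barycenters of probability measures $\nu$ on $T$. The masses of the barycenter at the points $a^lR^ka^\infty$, $l \geq 0$, are the moments of $(1-q)\,\mathrm d\nu$ on the part of $T$ indexed by $k$. They determine $\nu$ off the center of the star, and hence everywhere.
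\end{proof}

\subsection{Failure of convexity}
Let $\zeta = e^{\pi\sqrt{-1}/3}$, $\Lambda = \mathbb Z[\zeta]$ and $U = \langle\zeta\rangle$, and let $\mathbb F_2$ be the free group on $y,z$, with neutral element $1$. Put
$$
G = (\Lambda \rtimes U) \times \mathbb F_2 \times \mathbb Z/16,
$$
with product $(\lambda,x,f,j)(\lambda',x',f',j') = (\lambda+x\lambda',xx',ff',j+j')$.

\begin{thm}\label{nonconvex} There is a generating set $Y$ of $G$ such that the set of $\KMSi$ states for the gauge action on $O_Y(G)$ is not convex.
\end{thm}

The reason will be that certain $\KMSi$ states can only be reached along sequences $\beta_k$ with a prescribed limit modulo $100\log 2$.

Write $x_i = \zeta^{i+1}$ for $i = 0,\dots,4$, and
$$
s(x,x';\lambda,f,j) = (x^{-1}\lambda,x^{-1}x',f,j) \in G .
$$
We call $x$ the \emph{home} of this element. Let $Y$ consist of
\begin{align*}
a_\pm &= s(1,1;100\pm\sqrt{-3},1,0), \\
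b_i &= s(1,x_i;94,1,0), && 0 \leq i \leq 4,\\
l_{i,j} &= s(x_i,x_i;94,y,j), && 0 \leq i \leq 4, \ 0 \leq j<2^i,\\
d_i &= s(x_i,1;94-i,1,0), && 0 \leq i \leq 4,\\
h_f &= s(1,1;94,f,0), && f \in \{y^{-1},z,z^{-1}\},
\end{align*}
together with the elements $1 \in \Lambda$, $\zeta \in U$, $y^{\pm1},z^{\pm1} \in \mathbb F_2$ and $1 \in \mathbb Z/16$. The latter generate $G$ as a semigroup, and they have no home.

By Lemma \ref{FC}, with $K$ trivial and $Z = \Lambda \times \mathbb Z/16$, every extremal normalized $\beta$-harmonic vector has the form
\begin{equation}\label{form}
\psi_{(\lambda,x,f,j)} = e^{u(\lambda)}\varphi(x,f),
\end{equation}
where $u : \mathbb C \to \mathbb R$ is $\mathbb R$-linear. A vector of this form is $\beta$-harmonic if and only if $\varphi$ is harmonic on the following weighted graph. The vertex set is $U \times \mathbb F_2$, and each $(\lambda,x',f',j) \in Y$ gives an edge from $(x,f)$ to $(xx',ff')$ of weight $e^{-\beta+u(x\lambda)}$. We call the edge \emph{regular} when $x$ is the home of the generator, and \emph{stray} otherwise.

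Let $p_\pm$ be the weights of the regular loops $a_\pm$, and put
$$
P = \sqrt{p_+p_-}, \qquad \epsilon = e^{-u(1)} = (e^{-\beta}/P)^{1/100}, \qquad \eta = P\epsilon^6 .
$$
The regular edges $b_i$, $l_{i,j}$ and $h_f$ have weight $\eta$, and the regular edges $d_i$ have weight $\eta\epsilon^i$. We only consider $u$ with $p_\pm \in [\frac18,\frac12]$, and all estimates below are uniform over such $u$ as $\beta \to \infty$. Then $u(\sqrt{-3})$ is bounded and $\epsilon \to 0$. On a stray edge $\operatorname{Re}(x\lambda) \leq 52$, so its weight is $O(\epsilon^{48})$. By \eqref{dict},
\begin{equation}\label{read}
m_\psi(a_\pm) = p_\pm, \qquad m_\psi(a_\pm a_\pm) = p_\pm^2, \qquad m_\psi(b_i) = \eta\,\varphi(x_i,1).
\end{equation}

Let $\mathcal E$ be the set of $\KMSi$ states with $m(a_\pm) = \frac14$ and $m(a_\pm a_\pm) = \frac1{16}$, and put $B(m) = (m(b_i))_{i=0}^4$. The curve
$$
\Gamma(t) = \frac{(1,t,t^2,t^3,t^4)}{1+t+t^2+t^3+t^4}
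$$
extends continuously to $[0,\infty]$. For $\theta>0$ let $K_\theta$ be the set of integrals $\int\Gamma\,\mathrm d\kappa$, where $\kappa$ is a positive measure of mass at most $1$ on $2^{\mathbb Z}\theta \cup \{0,\infty\}$. This set is compact and convex, it depends continuously on $\theta$, and $K_{2\theta} = K_\theta$.

\begin{lemma}\label{upper} For every $m \in \mathcal E$ there is a $\theta>0$ such that $B(m) \in K_\theta$.
\end{lemma}
\begin{proof} Consider first an extremal $\psi$ with $p_\pm \in [\frac18,\frac12]$. The endpoint of any edge leaving $(x_i,f)$ can be reached from $(1,f)$ by at most four regular edges of weight $\eta$; to multiply $f$ by $y$, use $b_0l_{0,0}d_0$. So $\varphi$ is at most $\eta^{-4}\varphi(1,f)$ at such an endpoint. The stray edges therefore contribute $O(\epsilon^{24})\varphi(1,f)$ to the harmonic equation at $(x_i,f)$, and we get
$$
\varphi(x_i,y^k) = 2^i\eta\,\varphi(x_i,y^{k+1}) + (1+O(\epsilon))\,\eta\epsilon^i\varphi(1,y^k),
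$$
where the error term is non-negative and uniform in $k$. Iteration gives
$$
\varphi(x_i,1) = (1+O(\epsilon))\sum_{k \geq 0}\eta^{k+1}\varphi(1,y^k)\,(2^k\epsilon)^i + R_i,
$$
where $R_i = \lim_k(2^i\eta)^k\varphi(x_i,y^k)$ is the limit of a decreasing sequence. The path $d_4b_i$ shows that $\varphi(x_i,f) \leq \eta^{-2}\epsilon^{-4}\varphi(x_4,f)$. Since $R_4<\infty$ it follows that $R_i=0$ for $i<4$. As $\Gamma(\infty) = (0,0,0,0,1)$, we conclude from \eqref{read} that
\begin{equation}\label{near}
\operatorname{dist}(B(m_\psi),K_\epsilon) = O(\epsilon).
\end{equation}

Now let $m \in \mathcal E$ be the limit of $\beta_k$-KMS states $m_k$. By Choquet's theorem $m_k = \int m_\psi\,\mathrm d\nu_k(\psi)$, with $\nu_k$ concentrated on extremal vectors. By \eqref{read},
$$
\int\left(p_\pm-\tfrac14\right)^2\mathrm d\nu_k = m_k(a_\pm a_\pm) - \tfrac12m_k(a_\pm) + \tfrac1{16} \ \to \ 0 .
$$
Hence, outside sets whose $\nu_k$-measures tend to $0$, we have $p_\pm \to \frac14$ and $\epsilon/\theta_k \to 1$ uniformly, where $\theta_k = (4e^{-\beta_k})^{1/100}$. Pass to a subsequence along which $\theta_k$ converges modulo $2^{\mathbb Z}$ to some $\theta$. Then \eqref{near} and the convexity of $K_\theta$ give $B(m) \in K_\theta$.
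\end{proof}

\begin{lemma}\label{lower} For every $t>0$ there is an $m^t \in \mathcal E$ with $B(m^t) = \frac12\Gamma(t)$.
\end{lemma}
\begin{proof} For large $k \in \mathbb N$ choose $\beta$ and $u$ such that $p_\pm = \frac14$ and $\epsilon = 2^{-k}t$. Then $\beta \to \infty$ as $k \to \infty$, and $32^k = O(\epsilon^{-5})$. Delete the regular loops $a_\pm$ and double the weights of all other edges leaving the vertices $(1,f)$. This does not change the harmonic functions. In the new graph the total weight leaving any vertex is at most $32\eta<\frac12$, so its Green function is finite.

The graph is strongly connected and locally finite. The Martin kernels with poles at $(1,y^kz^j)$, normalized at $(1,1)$, therefore have a limit point $\varphi$ as $j \to \infty$, and $\varphi$ is positive and harmonic. Every path from $U \times \{1\}$ to one of the poles passes through the finite set $\Sigma = U \times \{y^kz\}$. Hence for $v \in U \times \{1\}$,
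\begin{equation}\label{paths}
\varphi(v) = \sum_\pi \operatorname{weight}(\pi)\,\varphi(\text{end of }\pi),
\end{equation}
where $\pi$ runs over the paths from $v$ which stop at their first visit to $\Sigma$. Put $\varphi_0 = \varphi(1,y^kz)$. The edges $b_i$ show that $\varphi \leq \eta^{-1}\varphi_0$ on $\Sigma$.

We estimate \eqref{paths} for $v = (1,1)$. All the paths have at least $k+1$ edges. Those containing a stray edge contribute at most
$$
\sum_{r \geq k+1} r(32\eta)^{r-1}O(\epsilon^{48})\,\eta^{-1}\varphi_0 = O(k\epsilon^{19})\,\eta^{k+3}\varphi_0 .
$$
A path of regular edges ends at $(1,y^kz)$. It contains an edge $b_i$, at least $k$ edges $l_{i,j}$, an edge $d_i$ and an edge $h_z$. The regular paths with more than $k+3$ edges contribute at most
$$
2(32\eta)^{k+4}\varphi_0 = O(\epsilon)\,\eta^{k+3}\varphi_0 .
$$
Those with exactly $k+3$ edges are $b_il_{i,j_1}\cdots l_{i,j_k}d_ih_z$, and for a fixed $i$ they contribute
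$$
2\eta\cdot(2^i\eta)^k\cdot\eta\epsilon^i\cdot2\eta\cdot\varphi_0 = 4t^i\eta^{k+3}\varphi_0 .
$$
The whole sum is $\varphi(1,1)=1$, and the paths beginning with $b_i$ contribute $2\eta\varphi(x_i,1)$. Thus $2\eta\varphi(x_i,1) \to \Gamma(t)_i$ as $k \to \infty$. Define $\psi$ by \eqref{form}. By \eqref{read}, any limit point $m^t$ of the KMS states $m_\psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}] Suppose that $\frac12(m^1+m^{\sqrt2})$ is a $\KMSi$ state. It then lies in $\mathcal E$, so by Lemma \ref{upper} there are a $\theta>0$ and a measure $\kappa$ on $2^{\mathbb Z}\theta \cup \{0,\infty\}$ such that
$$
\tfrac14\left(\Gamma(1)+\Gamma(\sqrt2)\right) = \int\Gamma\,\mathrm d\kappa .
$$
The inner product of $\Gamma(t)$ with the coefficient vector of $(t-1)^2(t-\sqrt2)^2$ is non-negative on $[0,\infty]$ and vanishes only at $1$ and $\sqrt2$. Hence $\kappa$ is concentrated on these two points. It charges both, because $\Gamma(1)$ and $\Gamma(\sqrt2)$ are linearly independent. But $2^{\mathbb Z}\theta$ cannot contain both $1$ and $\sqrt2$.
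\end{proof}

\begin{thebibliography}{DGP}

\bibitem[AK]{AK} G. Amir and G. Kozma, \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050.

\bibitem[Br]{Br} J. Br\'emont, \emph{Gibbs measures at temperature zero}, Nonlinearity \textbf{16} (2003), 419--426.

\bibitem[Ch]{Ch} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem[CT]{CT} J. Christensen and K. Thomsen, \emph{Equilibrium and ground states from Cayley graphs}, arXiv:1705.00434.

\bibitem[CM]{CM} A. Connes and M. Marcolli, \emph{From physics to number theory via noncommutative geometry}, in: Frontiers in Number Theory, Physics, and Geometry I, Springer, 2006.

\bibitem[DGP]{DGP} A. Dor-On, I. Gekhtman and P. Prudnikov, \emph{Space-time boundaries for random walks and their application to operator algebras}, arXiv:2603.05967.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

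\bibitem[DG]{DG} M. Dussaule and I. Gekhtman, \emph{Stability phenomena for Martin boundaries of relatively hyperbolic groups}, arXiv:1909.01577.

\bibitem[Gr]{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[Ma]{Ma} G. A. Margulis, \emph{Positive harmonic functions on nilpotent groups}, Soviet Math. Dokl. \textbf{7} (1966), 241--244.

\bibitem[Mi]{Mi} J. Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem[Po]{Po} P. Polymerakis, \emph{Positive harmonic functions on groups and covering spaces}, arXiv:1906.11723.

\bibitem[Ri]{Ri} M. Richter, \emph{Positive harmonic functions on graphs with nilpotent group actions}, arXiv:2305.01354.

\bibitem[Th]{Th} K. Thomsen, \emph{Equilibria when the temperature goes to zero}, arXiv:2301.08080.

\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

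\bibitem[VM]{VM} A. M. Vershik and A. V. Malyutin, \emph{The absolute of finitely generated groups: II. The Laplacian and degenerate parts}, arXiv:1807.05129.

\bibitem[Wi]{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\bibitem[Wo]{Wo} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\bibitem[Wf]{Wf} J. A. Wolf, \emph{Growth of finitely generated solvable groups and curvature of Riemannian manifolds}, J. Differential Geom. \textbf{2} (1968), 421--446.

\end{thebibliography}

\end{document}
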